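\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[authoryear,round]{natbib}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\epsilon}
\newcommand{\pmin}{p_{\min}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\wt}{wt}

\title{The Minimax Rate of $k$-means Clustering\\ for Distributions with Two Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to absolute constants, the minimax excess distortion of $k$-means clustering in a Hilbert space when only two moments exist. For $N$ observations with variance $\sigma^2$ and an optimal quantizer whose cells have mass at least $\pmin\le 1/(2k)$, the rate for large $k$ is $\sigma^2\min\{1,\sqrt{\log k/(N\pmin)}\}$. The upper bound replaces the factor $\sqrt k(\log N)^2$ of Klochkov, Kroshnin and Zhivotovskiy by $\sqrt{\log k}$. It has sub-Gaussian tails, and the estimator does not need to know $\pmin$. The lower bound uses algebraic geometry codes. It also settles the bounded case, where the minimax rate is $\sqrt{k\log k/N}$ and not $\sqrt{k/N}$.
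\end{abstract}

\section{Introduction}

Let $X$ be a random vector in a separable Hilbert space $E$, with distribution $P$, mean $\mu$ and finite variance $\sigma^2=\E\norm{X-\mu}^2$. A \emph{quantizer} is a nonempty set $A\subset E$ of at most $k$ points. Its \emph{distortion} is
\[
D(A)=\E\min_{a\in A}\norm{X-a}^2 .
\]
Let $A^*$ be a quantizer of least distortion. Given $N$ independent copies of $X$, we want a quantizer $\hat A$ with small \emph{excess distortion} $D(\hat A)-D(A^*)$.

In $\mathbb R^d$, \citet{pollard} proved that minimizing the empirical distortion is consistent whenever $\sigma<\infty$. Rates have mostly been studied under the assumption $\norm X\le 1$. In this case \citet{bdl} obtained the dimension-free bound $k/\sqrt N$. Bounds of order $\sqrt{k/N}$, up to logarithms of $N$, are due to \citet{fmn} and \citet{ac}, and \citet{cls} reached $\sqrt{k\log k/N}$. The best lower bound we know of is that of \citet{bll}, which is of order $\sqrt{k/N}$ in high dimension.

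With only two moments, the rate depends on the mass $\pmin$ of the lightest Voronoi cell of $A^*$. To our knowledge the following is still the best result in this setting; see the account in \citet{bjz}.

\begin{Theorem}[\citealp{kkz}]\label{thm:kkz}
Suppose that all cells of some optimal quantizer have mass at least $\pmin$. There is an estimator, depending on $\pmin$ and $\delta$, such that with probability at least $1-\delta$,
\[
D(\hat A)-D(A^*)\lesssim\sigma^2\left((\log N)^2\sqrt{\frac{k}{N\pmin}}+\sqrt{\frac{\log\frac1\delta}{N\pmin}}\right).
\]
\end{Theorem}

These authors also proved a lower bound of order $\sigma^2/\sqrt{N\pmin}$ for $k=4$, and left the dependence on $k$ open. We show that, with probability at least $1-\delta$, one can achieve
\begin{equation}\label{eq:main}
D(\hat A)-D(A^*)\lesssim\sigma^2\min\left\{1,\sqrt{\frac{\log(k/\delta)}{N\pmin}}\right\}.
\end{equation}
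This bound has the following features.
\begin{itemize}
\item It contains no logarithm of $N$ and no power of $k$. For balanced clusters, that is $\pmin\simeq1/k$, it gives $\sqrt{k\log k/N}$, whereas Theorem~\ref{thm:kkz} gives $k(\log N)^2/\sqrt N$.
\item The estimator depends only on $k$ and $\delta$.
\item At constant confidence it is optimal simultaneously in $\sigma$, $N$, $\pmin$ and $k$. The factor $\sqrt{\log k}$ is necessary at every sample size, even for bounded distributions.
\end{itemize}

\subsection*{On Voronoi cells and centroids}
The cell $V_j(A)$ of a quantizer $A=\{a_1,a_2,\dots\}$ consists of the points whose nearest center is $a_j$, with ties going to the smallest index. If $A$ is optimal, for $P$ or for an empirical measure, then each center whose cell has positive mass is the mean of that cell. We work with the loss
\[
l_A(x)=\min_{a\in A}\left(\norm a^2-2\ip ax\right),\qquad\text{so that}\qquad D(A)=\E\norm X^2+\E l_A(X).
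\]
The function $l_A$ is concave, and it is Lipschitz with constant $2\max_{a\in A}\norm a$.

\subsection*{Structure of the paper}
\begin{itemize}
\item Section~\ref{sec:simple} proves a one-sided uniform bound for quantizers made of sample averages, and applies it to bounded observations.
\item Section~\ref{sec:main} contains the main results: the bound \eqref{eq:main} and the matching lower bound.
\item Section~\ref{sec:disc} lists what remains open. Three technical lemmas are proved in the Appendix.
\end{itemize}

\subsection*{Notation}
We write $f\lesssim g$ if $f\le Cg$ for an absolute constant $C$, and $f\simeq g$ if also $g\lesssim f$. The letters $c,C$ denote positive absolute constants. In rates, $\log x$ stands for $\max\{\log x,1\}$. The empirical measure is $P_N$, and $B_r$ is the closed ball of radius $r$ around the origin. For a measure $\nu$ we write $\nu f=\int f\,d\nu$ and $\norm f_\nu^2=\nu f^2$. The positive and negative parts of $f$ are $f_+$ and $f_-$. Throughout,
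\[
\omega(y)=1+\norm y .
\]

\section{Simple Case: Bounded Observations}\label{sec:simple}

The rate $\sqrt{k\log k/N}$ in the next theorem is due to \citet{cls}. We derive it from a lemma that also handles heavy tails.

\begin{Theorem}\label{thm:bounded}
If $\norm X\le T$ almost surely and $\hat A$ minimizes the empirical distortion, then with probability at least $1-\delta$,
\[
D(\hat A)-D(A^*)\lesssim T^2\sqrt{\frac{k\log k+\log\frac1\delta}{N}} .
\]
\end{Theorem}

Fix a sample $Y_1,\dots,Y_N$. Consider a quantizer $A$ in which each center $a_j$ is the average of the $Y_i$ over a nonempty set $S_j$ of indices, and put $r_j=|S_j|^{-1}\sum_{i\in S_j}\omega(Y_i)$. We call $A$ \emph{$(R,r)$-admissible} if
\begin{equation}\label{eq:adm}
\min_j\norm{a_j}\le1,\qquad \max_jr_j\le r,\qquad\sum_jr_j^2\le R^2,\qquad\sum_{i:\,Y_i\in V_j(A)}\omega(Y_i)^2\le R^2|S_j|\ \text{ for all }j.
\end{equation}

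\begin{Lemma}\label{lem:unif}
Let $Y,Y_1,\dots,Y_N$ be i.i.d.\ with $\E\norm Y^2\le1$. With probability at least $1-\delta$ the following holds: if $P_N\norm Y^2\le1$, then for all $R,r$ and all $(R,r)$-admissible $A$,
\[
\E l_A(Y)-P_Nl_A\lesssim\frac{R\sqrt{\log k}+r\sqrt{\log\frac1\delta}}{\sqrt N}.
\]
\end{Lemma}

We need two auxiliary results. The first says that an average of data points can be approximated by $O(m)$ vectors with error $1/m$ in its inner products with the data. The error $1/\sqrt m$, which is typical for the unit ball, would produce logarithms of $N$. Part (b) adapts the analysis of the orthogonal greedy algorithm by \citet{dt}. Greedy projections were used for clustering by \citet{blst}. For a finite set $\D\subset B_1$ write
\[
|\xi|_\D=\max_{z\in\D}|\ip\xi z|,\qquad\zeta_\xi(y)=\bigl(|\ip\xi y|-|\xi|_\D\,\omega(y)\bigr)_+ .
\]

\begin{Lemma}\label{lem:sparse}
(a) Let $\nu$ be a finitely supported measure with $\norm\omega_\nu\le4$. For every $n\ge1$ there is $\D\subset B_1$ with $|\D|\le n$ such that $\norm{\zeta_\xi}_\nu\le8n^{-1/4}\norm\xi$ for all $\xi\in E$.

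(b) Let $\rho,\eta>0$ and suppose that $\ip\xi w\le\rho|\xi|_\D+\eta\norm\xi$ for all $\xi\in E$. For every integer $m\ge1$ there is an orthogonal projection $w'$ of $w$ onto the span of at most $4m$ elements of $\D$ such that $|w-w'|_\D\le\rho/m+2\eta$.
\end{Lemma}

The proof is in the Appendix. For the second result, fix $N$ pairs of points and order each pair as $(Y_i,Y_i')$ by an independent fair coin. Let $P_N$ and $P_N'$ be the two empirical measures, and put $\norm h_*^2=P_Nh_+^2+P_N'h_-^2$.

\begin{Lemma}\label{lem:swap}
For a fixed function $h$ and $\lambda,x>0$, with probability at least $1-e^{-x}$,
\[
(P_N-P_N')h\le2\lambda\norm h_*^2+\frac{x}{\lambda N}.
\]
\end{Lemma}

\begin{proof}
On $[0,\infty)$ the function $a\mapsto\log(2-e^{-a})$ has initial value $0$, initial slope $1$ and second derivative at least $-2$. Hence $e^{a-a^2}+e^{-a}\le2$. The independent symmetric variables $\xi_i=\lambda(h(Y_i)-h(Y_i'))$ therefore satisfy $\E\exp(\xi_i-(\xi_i)_+^2)\le1$. Apply Markov's inequality and use $\sum_i(\xi_i)_+^2\le2\lambda^2N\norm h_*^2$.
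\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:unif}]
\textbf{Step 1: symmetrization.} Let $P_N'$ come from an independent sample. If the claim fails for the first sample, select a violating triple $(A,R,r)$. The function $l_A$ is $2r$-Lipschitz, so $l_A(Y)$ has variance at most $4r^2$. By the Chebyshev and Markov inequalities, with conditional probability at least $1/2$,
\[
P_N'l_A\ge\E l_A(Y)-4r/\sqrt N\qquad\text{and}\qquad P_N'\norm Y^2\le4.
\]
In this case $\nu=P_N+P_N'$ satisfies $\norm\omega_\nu\le4$. So we may fix the unordered pairs $\{Y_i,Y_i'\}$ and assume $\norm\omega_\nu\le4$. It suffices to bound $(P_N'-P_N)l_A$ for all admissible $A$, with probability $1-\delta/2$ over the orderings.

\textbf{Step 2: normalization.} For an admissible $A$ put $w_j=a_j/R$, $b_j=\norm{a_j}^2/(2R)$ and $\rho_j=r_j/R$. Then $R\ge1$ and $\sum_j\rho_j^2\le1$. Define
\[
F=\frac{2\omega-l_A}{2R},\qquad F_j(y)=\ip{w_j}y+\frac{\omega(y)}R-\min\{b_j,\omega(y)\}.
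\]
We have $F\ge0$ because $\min_j\norm{a_j}\le1$. Since $\norm{a_j}\le r_j-1$, we also have $\ip{w_j}y+\omega(y)/R\le\rho_j\omega(y)\le\omega(y)$. Thus replacing $\min\{b_j,\omega\}$ by $b_j$ does not change $(F_j)_+$. It follows that
\[
F=\max_j(F_j)_+,\qquad\text{and}\qquad F=(F_j)_+\le\rho_j\omega\ \text{ on }V_j(A).
\]
Let $v_j=P_N[\omega^2\mathbf 1_{V_j(A)}]$ and $c_j=\rho_j\sqrt{v_j}$. By the Cauchy--Schwarz inequality, $\sum_jc_j\le4$. Relabel the centers and their cells so that $c_1\ge c_2\ge\dots$. Let $t_j$ be the least integer $t\ge0$ with $3^t\ge j$.

\textbf{Step 3: approximation from below.} For each level $u=0,1,\dots$ let $\D_u$ be given by Lemma~\ref{lem:sparse}(a) with $n=3^{12u}$. It depends only on $\nu$. Call $j$ \emph{active} at level $u$ if $t_j\le u$ and $v_j\ge9^{-u}$. At most $3^u$ indices are active, and they stay active at all later levels.

The last condition in \eqref{eq:adm} says that $Nv_j\le R^2|S_j|$. So for active $j$ and any $\xi$,
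\[
\ip\xi{w_j}\le\rho_j|\xi|_{\D_u}+\frac1{R|S_j|}\sum_{i\in S_j}\zeta_\xi(Y_i)\le\rho_j|\xi|_{\D_u}+\frac{\norm{\zeta_\xi}_\nu}{\sqrt{v_j}}\le\rho_j|\xi|_{\D_u}+8\cdot9^{-u}\norm\xi .
\]
Let $w_{j,u}$ be the projection given by Lemma~\ref{lem:sparse}(b) with $m=2^{u-t_j}$, and put $\eps_{j,u}=\rho_j2^{t_j-u}$. Let $Z_u$ be the sum of $16\cdot9^{-u}\omega+\zeta_{w_j-w_{j,u}}$ over the active $j$. Then
\[
|\ip{w_j-w_{j,u}}y|\le\eps_{j,u}\omega(y)+Z_u(y),\qquad\norm{Z_u}_\nu\lesssim3^{-u}.
\]
Define
\[
H_{j,u}(y)=\ip{w_{j,u}}y+(R^{-1}-3\eps_{j,u})\,\omega(y)-\min\{b_j,\omega(y)\},\qquad G_u=\max_{j\text{ active}}(H_{j,u})_+,
\]
with $G_u=0$ if no index is active. We have
\[
F_j-4\eps_{j,u}\omega-Z_u\le H_{j,u}\le F_j-2\eps_{j,u}\omega+Z_u .
\]
Since $\eps_{j,u-1}=2\eps_{j,u}$, this gives
\begin{equation}\label{eq:mono}
0\le G_u\le F+Z_u,\qquad G_{u-1}\le G_u+Z_{u-1}+Z_u .
\end{equation}
On $V_j(A)$ the difference $F-G_u$ is at most $\rho_j\omega$, and it is at most $4\eps_{j,u}\omega+Z_u$ if $j$ is active. The cells with $v_j<9^{-u}$ contribute at most $9^{-u}$ to $P_N(F-G_u)_+^2$. Therefore
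\begin{equation}\label{eq:err}
\norm{(F-G_u)_+}_{P_N}\lesssim e_u+3^{-u},\qquad\text{where}\quad e_u^2=\sum_jc_j^2\min\{1,4^{t_j-u}\}.
\end{equation}

\textbf{Step 4: nets.} Put $x_u=(u+1)3^u$. Each $G_u$ has the form $\max_{j\le3^u}(H_j)_+$, where
\[
H_j=\ip w\cdot+\alpha\omega-\min\{b,\omega\},\qquad|\alpha|\le3,\quad b\ge0,
\]
and $w\in B_1$ lies in the span of at most $4\cdot2^{u-t_j}$ elements of $\D_u$. For $b\le b'$,
\[
\norm{\min\{b',\omega\}-\min\{b,\omega\}}_\nu^2\le\norm{\min\{b',\omega\}}_\nu^2-\norm{\min\{b,\omega\}}_\nu^2 .
\]
So the functions $\min\{b,\omega\}$ have an $\eps$-net of size $O(\eps^{-2})$ in $L_2(\nu)$, for $\eps\le1$. Now discretize each $H_j$ to accuracy $9^{-u}$. This yields a $3^{-u}$-net $\G_u$ for all functions of the above form. It depends only on $\nu$, its elements are bounded by $4\omega$, and
\[
\log|\G_u|\lesssim(u+1)\sum_{t\le u}3^t2^{u-t}\lesssim x_u .
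\]

Let $u_0$ be the least level with $x_{u_0}\ge\log(8/\delta)$. Apply Lemma~\ref{lem:swap} with $x=Cx_u$ to all $u\ge u_0$, all $h=g-g'$ with $g\in\G_u$ and $g'\in\G_{u-1}\cup\{0\}$, and all $\lambda=3^i\sqrt{x_u/N}$ with $0\le i\le u$. For large $C$ the total failure probability is at most $\sum_{u\ge u_0}e^{-x_u}\le\delta/4$. Since $\norm h_*\lesssim1$, the best choice of $i$ gives
\begin{equation}\label{eq:link}
(P_N-P_N')h\lesssim(\norm h_*+3^{-u})\sqrt{x_u/N}.
\end{equation}

\textbf{Step 5: chaining.} Choose $g_u\in\G_u$ within distance $3^{-u}$ of $G_u$. By \eqref{eq:mono} and \eqref{eq:err},
\[
\norm{g_{u_0}}_*\lesssim r/R+3^{-u_0},\qquad\norm{g_u-g_{u-1}}_*\lesssim e_{u-1}+3^{-u},
\]
and $(P_N-P_N')F\le\liminf_u(P_N-P_N')g_u$. Summing \eqref{eq:link} along the chain, we obtain
\[
\sqrt N(P_N-P_N')F\lesssim\frac rR\sqrt{\log\tfrac1\delta}+1+\sum_{u\ge0}\sqrt{x_u}\,e_u .
\]
Let $\beta_t=\max\{c_j:t_j=t\}$, so that $e_u\le\sum_t3^{t/2}\beta_t\min\{1,2^{t-u}\}$. Because $\sqrt3<2$ and $t\lesssim\log k$,
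\[
\sum_u\sqrt{x_u}\,e_u\lesssim\sum_t\sqrt{t+1}\;3^t\beta_t\lesssim\sqrt{\log k}\sum_jc_j\lesssim\sqrt{\log k}.
\]
The second inequality uses the monotonicity of $c_j$. Finally, Lemma~\ref{lem:swap} with $h=-\omega$ gives $(P_N'-P_N)\omega\lesssim\sqrt{\log(1/\delta)/N}$ with probability $1-\delta/4$. Since $l_A=2\omega-2RF$ and $r\ge1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Take $T=1$. Discard the centers whose cells contain no observation; this does not decrease $D(\hat A)$. The remaining centers are the averages of their cells, so they form a $(2\sqrt k,2)$-admissible quantizer. Hence
\[
D(\hat A)-D(A^*)\le(\E l_{\hat A}-P_Nl_{\hat A})+(P_Nl_{A^*}-\E l_{A^*}).
\]
Bound the first term by Lemma~\ref{lem:unif} and the second by Hoeffding's inequality.
\end{proof}

\section{Optimal Bounds Based on $\pmin$}\label{sec:main}

Our first main result is an oracle inequality. Taking $A=A^*$ gives \eqref{eq:main}.

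\begin{Theorem}\label{thm:upper}
Let $\delta\in(0,1)$ and $N\ge C\log(k/\delta)$. There is an estimator $\hat A_\delta$, depending only on $k$ and $\delta$, with the following property. For any $P$ with variance $\sigma^2$ and any quantizer $A$ whose cells all have mass at least $p$, with probability at least $1-\delta$,
\[
D(\hat A_\delta)-D(A)\lesssim\sigma^2\min\left\{1,\sqrt{\frac{\log(k/\delta)}{Np}}\right\}.
\]
\end{Theorem}

We describe the estimator for three independent blocks of $N$ observations each, which affects only the constants. Below, $C_1$ and $C_2$ are large absolute constants and $\ell=\lceil C_1\log(k/\delta)\rceil\le N$.

\begin{framed}
\noindent\textbf{The estimator of Theorem~\ref{thm:upper}.}
\begin{enumerate}
\item Among the balls that are centered at a point of the first block and contain more than half of that block, take a smallest one. Move the origin to its center.
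\item Let $T$ be the $\ell$-th largest norm in the second block. For the third block put $Y_i=X_i\min\{1,T/\norm{X_i}\}$ and $\hat\sigma_T^2=P_N\norm Y^2$.
\item Among the partitions $\mathcal S=(S_j)$ of $\{1,\dots,N\}$ into at most $k$ nonempty sets, with averages $\bar Y_{S_j}$, minimize
\[
\mathrm{crit}(\mathcal S)=\frac1N\sum_j\sum_{i\in S_j}\norm{Y_i-\bar Y_{S_j}}^2+C_2\,\hat\sigma_T^2\sqrt{\frac{\ell}{\min_j|S_j|}} .
\]
The quantizer $\hat A_\delta$ consists of the averages of a minimizing partition.
\end{enumerate}
\end{framed}

The first two steps are standard devices of robust mean estimation \citep{hs,lm}. The penalty takes the place of the constraint on cluster sizes in \citet{kkz}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We apply Lemma~\ref{lem:unif} with $\delta/2$. All the other events below fail with total probability $O(ke^{-\ell/16})$, which is at most $\delta/2$ for large $C_1$.

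\textbf{Step 1: clipping.} By the Chebyshev and Hoeffding inequalities, more than half of the first block lies within $2\sigma$ of $\mu$. The selected ball then has radius at most $4\sigma$ and contains one of these points. So the new origin is within $6\sigma$ of $\mu$, and $\E\norm X^2\le37\sigma^2$.

By Chernoff's bound, $P(\norm X\ge T)\ge\ell/(2N)$ and $P(\norm X>T)\le2\ell/N$. Condition on the first two blocks, let $Y$ be the clipped version of $X$, and put $\sigma_T^2=\E\norm Y^2\le37\sigma^2$. Then
\begin{equation}\label{eq:clip}
T^2\le2\sigma_T^2N/\ell,\qquad\E\norm{X-Y}\lesssim\sigma\sqrt{\ell/N}.
\end{equation}
The first inequality and Chernoff's bound give $\sigma_T^2/2\le\hat\sigma_T^2\le2\sigma_T^2$.

\textbf{Step 2: the criterion bounds the distortion.} Write $\hat A=\hat A_\delta$, let $\hat{\mathcal S}$ be its partition, and let $a_0$ be its center of least norm. By Jensen's inequality, $\norm{a_0}\le\hat\sigma_T$. In particular $D(\hat A)\lesssim\sigma^2$, so from now on we may assume $Np\ge16\ell$.

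Divide the $Y_i$ by $\sqrt2\sigma_T$. Then $P_N\omega^2\le4$, and the Cauchy--Schwarz inequality shows that $\hat A$ is $(R,R)$-admissible with $R^2=4N/\min_j|S_j|$. For large $C_2$, Lemma~\ref{lem:unif} gives, in the original scale,
\[
\E l_{\hat A}(Y)\le\mathrm{crit}(\hat{\mathcal S})-\hat\sigma_T^2 .
\]
If $\sigma_T=0$, this inequality is trivial. Next, if $x=\lambda y$ with $\lambda\ge1$, concavity yields
\[
l_{\hat A}(x)-l_{\hat A}(y)\le(\lambda-1)\bigl(l_{\hat A}(y)-l_{\hat A}(0)\bigr)\le2\norm{a_0}\norm{x-y}.
\]
Together with \eqref{eq:clip}, this gives
\begin{equation}\label{eq:crit}
\E l_{\hat A}(X)\le\mathrm{crit}(\hat{\mathcal S})-\hat\sigma_T^2+C\sigma^2\sqrt{\ell/N}.
\end{equation}

\textbf{Step 3: comparison with $A$.} Let $\mathcal S$ be the partition of the third block by the cells of $A$. By Chernoff's bound, all its parts have at least $Np/2$ elements. Let $c(x)$ be the $P$-mean of the cell containing $x$. Then $\norm{c(x)}^2\le37\sigma^2/p$ and $\E\norm{c(X)}^2\le37\sigma^2$. For $W=\norm{c(X)}^2-2\ip{c(X)}Y$ we have
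\[
\mathrm{crit}(\mathcal S)-\hat\sigma_T^2\le P_NW+C\sigma^2\sqrt{\ell/(Np)}.
\]
By \eqref{eq:clip} and $Np\ge16\ell$,
\[
\E W\le\E l_A(X)+C\sigma^2\sqrt{\frac\ell{Np}},\qquad\E W^2\lesssim\frac{\sigma^4}p,\qquad|W|\lesssim\sigma^2\sqrt{\frac N{p\ell}} .
\]
Bernstein's inequality gives $P_NW-\E W\lesssim\sigma^2\sqrt{\ell/(Np)}$. Combine these bounds with \eqref{eq:crit} and $\mathrm{crit}(\hat{\mathcal S})\le\mathrm{crit}(\mathcal S)$.
\end{proof}

\subsection{A matching lower bound}

Let $\mathcal P(\pmin,\sigma)$ be the class of distributions that have variance at most $\sigma^2$ and an optimal quantizer whose cells all have mass at least $\pmin$.

\begin{Theorem}\label{thm:lower}
There are absolute constants $c,C,k_0$ such that the following holds. Let $k\ge k_0$, $\dim E\ge Ck\log k$, $\sigma>0$, $0<\pmin\le1/(2k)$ and $N\ge1$. For any estimator $\hat A$ there is $P\in\mathcal P(\pmin,\sigma)$, supported on the ball of radius $\sigma/\sqrt{k\pmin}$, such that with probability at least $3/4$,
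\[
D(\hat A)-D(A^*)\ge c\,\sigma^2\min\left\{1,\sqrt{\frac{\log k}{N\pmin}}\right\}.
\]
\end{Theorem}

The choice $\pmin=1/(2k)$ shows that the minimax rate for distributions on $B_T$ is $T^2\min\{1,\sqrt{k\log k/N}\}$, matching Theorem~\ref{thm:bounded}.

Informally, the classical lower bounds hide one bit per center, and we hide $\log k$ bits. For this we need a uniform distribution on about $k\log k$ points that has so many exactly optimal quantizers that, after a random perturbation of the weights, one of them can place its best clusters entirely on the heavier points. The next lemma supplies these clusters.

Given vectors $\phi(f)$ and a number $\theta$, define the \emph{value} of a nonempty finite set $S$ by
\[
\val(S)=\frac1{|S|}\sum_{f,f'\in S,\ f\ne f'}\bigl(\ip{\phi(f)}{\phi(f')}-\theta\bigr).
\]

\begin{Lemma}\label{lem:lines}
There are absolute constants $q,c,C$ such that for every sufficiently large power $s$ of $q$ there exist a set $\Omega$ with $|\Omega|\le e^{Cs}$, unit vectors $(\phi(f))_{f\in\Omega}$, a number $\theta\in[1/2,1]$, and a family of $s$-element subsets of $\Omega$, called \emph{lines}, with the following properties.
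\begin{itemize}
\item[(a)] Two distinct lines share at most one point. Every point lies on the same number $\Delta\ge2^{8s}$ of lines. The set $\Omega$ can be partitioned into lines.
\item[(b)] All lines have the same value $\gamma\in[cs,s]$, and no subset of $\Omega$ has a larger value.
\end{itemize}
\end{Lemma}

\begin{Lemma}\label{lem:pack}
In the setting of Lemma~\ref{lem:lines}, keep each point independently with probability $1/2$. For large $s$, with probability at least $1-\exp(-2^s)$, the set of kept points contains disjoint lines that cover at least $|\Omega|/200$ points.
\end{Lemma}

Both lemmas are proved in the Appendix. We now turn them into a clustering problem.

Let $\X$ be a finite set split into pairs $\{z,z'\}$. For signs $\tau=(\tau_z)$, one for each pair, and $\eps\in[0,1]$, define
\[
P_\tau(z)=\frac{1+\eps\tau_z}{|\X|},\qquad P_\tau(z')=\frac{1-\eps\tau_z}{|\X|}.
\]
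Let $P_0$ be the uniform distribution on $\X$. Write $D_\tau$ and $D_0$ for the corresponding distortions, and $D^*_{\tau,m}$ and $D^*_{0,m}$ for their minima over $m$ centers.

\begin{Lemma}\label{lem:family}
There is an absolute constant $c_0\in(0,1)$ such that for all large $k$ there exist an integer $m\in[c_0k/32,\,c_0k/16]$ and a paired set $\X$ in the unit ball of a Euclidean space, with $|\X|\simeq k\log k$, such that
\begin{itemize}
\item[(a)] $D^*_{0,m}-D^*_{0,2m}\ge c_0$;
\item[(b)] for uniformly random $\tau$, with probability at least $9/10$, we have $D^*_{\tau,m}\le D^*_{0,m}-c_0\eps$.
\end{itemize}
\end{Lemma}

\begin{proof}
\textbf{Step 1: the points.} Apply Lemma~\ref{lem:lines} with $s\simeq\log k$ chosen so that $|\Omega|\le\sqrt k$. Fix an integer $b\ge8s$. The set $\X$ consists of points $z_{f,i}$, arranged in \emph{rows} $f\in\Omega$ and \emph{columns} $1\le i\le2b$:
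\[
z_{f,i}=\phi(f)\otimes e_i+\sqrt\theta\,e_f\quad(i\le b),\qquad z_{f,i}=e_{f,i}+\sqrt\theta\,e_f\quad(i>b).
\]
Here $(e_i)$, $(e_f)$ and $(e_{f,i})$ are orthonormal systems, and the three kinds of summands lie in mutually orthogonal spaces. Call the columns with $i\le b$ \emph{main} and the other points \emph{auxiliary}. Pair $z=z_{f,i}$ with $z'=z_{f,b+i}$.

Two distinct points have inner product $\theta$ if they share a row, $\ip{\phi(f)}{\phi(f')}$ if they share a main column, and $0$ otherwise. All points have squared norm $1+\theta\le2$; we divide them by $\sqrt2$ at the end. Define $\val$ on subsets of $\X$ by the same formula as before. For a set $S\subset\X$ with mean $\bar z$, expanding the square gives
\begin{equation}\label{eq:ss}
\sum_{z\in S}\norm{z-\bar z}^2=|S|-1-\val(S).
\end{equation}

\textbf{Step 2: the optimal partitions.} We claim that if $S$ contains $t$ auxiliary points, then
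\begin{equation}\label{eq:dual}
\val(S)\le\gamma(1-t/b).
\end{equation}
Let $o$ be the number of points of $S$ outside its most populated row. Let $u$ be the number of points of $S$ in main columns that contain at least two points of $S$. Then $u\le2o$.

By Lemma~\ref{lem:lines}(b), pairs within main columns contribute at most $\gamma u$ to $|S|\val(S)$. All other pairs contribute $0$ or $-\theta$. Each auxiliary point forms at least $o$ pairs of the latter kind. Thus
\[
|S|\val(S)\le\gamma u-to/2 .
\]
Recall that $b\ge8\gamma$. If $t\le b$, the right side is at most $u(\gamma-t/4)\le|S|\gamma(1-t/b)$. If $t>b$, it is at most $-to/4$. In that case $o\ge t-b$ and $|S|\le o+2b$, so $o/|S|\ge(t-b)/(2t)$. Hence $\val(S)\le-(t-b)/8\le\gamma(1-t/b)$. This proves \eqref{eq:dual}.

There are $b|\Omega|$ auxiliary points. Summing \eqref{eq:ss} and \eqref{eq:dual} over a partition into at most $m$ clusters gives
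\begin{equation}\label{eq:opt}
|\X|\,D^*_{0,m}\ge|\X|-m-\gamma(m-|\Omega|).
\end{equation}
Equality is attained by taking \emph{any} $m-|\Omega|$ disjoint lines in the main columns, together with the $|\Omega|$ remainders of the rows, which have value $0$.

\textbf{Step 3: proof of (a) and (b).} Put $h=\lfloor|\Omega|/(200s)\rfloor$ and $m=|\Omega|+bh$. Then $|\X|\simeq ms$ and
\[
\frac{bh\gamma}{|\X|}=\frac{h\gamma}{2|\Omega|}\ge2c_0
\]
for an absolute constant $c_0\in(0,1)$. Since $|\Omega|\le\sqrt k$, we can choose $b\ge8s$ so that $m$ lies in the required interval.

The main columns can be partitioned into $b|\Omega|/s\ge2m-|\Omega|$ lines. So \eqref{eq:opt} is an equality for both $m$ and $2m$, and the two optima differ by at least $m\gamma/|\X|\ge2c_0$.

By Lemma~\ref{lem:pack} and a union bound over the $b\le k$ main columns, with probability at least $9/10$ each of them contains $h$ disjoint lines on which $\tau=+1$. Take the corresponding optimal partition, and let $d(z)$ be the squared distance from $z$ to the unweighted mean of its cluster. Then
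\[
D^*_{\tau,m}\le D^*_{0,m}+\frac\eps{|\X|}\sum_{\text{pairs}}\tau_z\bigl(d(z)-d(z')\bigr).
\]
In a row remainder of size $n\ge b$, every point has $d=1-1/n$. So a pair contributes $0$ unless $z$ lies on a chosen line. By \eqref{eq:ss}, each chosen line contributes at most $s-1-\gamma-s(1-1/b)\le-\gamma$. Hence $D^*_{\tau,m}\le D^*_{0,m}-2c_0\eps$. Dividing the points by $\sqrt2$ halves all distortions and completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Write $p=\pmin$, take $\X$ and $m$ from Lemma~\ref{lem:family}, and let $\eps\le c_0/16$.

\textbf{Step 1: the optimal cells of $P_\tau$ are heavy.} For $A\subset B_1$ we have $|D_\tau(A)-D_0(A)|\le4\eps$. Thus $D^*_{\tau,m}-D^*_{\tau,2m}\ge c_0/2$. Let $A_\tau\subset B_1$ be an optimal set of $m$ centers.

Adding all centers of an optimal $2m$-point quantizer to $A_\tau$ lowers the distortion by at least $c_0/2$. So adding a suitable one of them lowers it by at least $c_0/(4m)$. If we then delete the center of a cell $V$ of $A_\tau$, the distortion rises by at most $4P_\tau(V)$. Optimality of $A_\tau$ forces
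\[
P_\tau(V)\ge\frac{c_0}{16m}\ge\frac1k .
\]

\textbf{Step 2: padding.} Put $L^2=72k/m\simeq1$. Take $k-m$ orthogonal vectors of norm $L$ that are orthogonal to $\X$, and call them \emph{atoms}. Let $\tilde P_\tau$ equal $kp\,P_\tau$ on $\X$, give mass $p$ to each atom except the first, and give the remaining mass to the first atom. This remainder is at least $p$, since $2kp\le1$. Denote the distortion of $\tilde P_\tau$ by $\tilde D_\tau$.

With any quantizer $A$ we associate, independently of $\tau$, a set $A'\subset B_1$ of at most $m$ points such that
\begin{equation}\label{eq:reduce}
\tilde D_\tau(A)\ge kp\,D_\tau(A').
\end{equation}
Suppose that exactly $j$ atoms have no center within distance $L/3$. Delete all centers within $L/3$ of an atom, and project the others onto $B_1$; if none is left, take the origin. The deleted centers were at distance at least $2$ from $\X$, so $D_\tau$ has not increased. At most $m+j$ centers remain. While more than $m$ remain, delete one whose cell has the least $P_0$-mass. Each such deletion raises $D_\tau$ by at most $8/m$. The $j$ atoms contribute at least $jpL^2/9=kp\cdot8j/m$ to $\tilde D_\tau(A)$, which proves \eqref{eq:reduce}.

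By \eqref{eq:reduce}, the atoms together with $A_\tau$ form an optimal quantizer for $\tilde P_\tau$, with distortion $kp\,D^*_{\tau,m}$. By Step 1, its cells have mass at least $p$. The variance of $\tilde P_\tau$ is at most its second moment about the first atom, which is at most $4L^2kp$.

\textbf{Step 3: testing.} We use Assouad's method. Draw $\tau$ uniformly, draw the sample from $\tilde P_\tau$, and let $d(z)\le4$ be the squared distance from $z$ to $\hat A'$. Then
\[
D_\tau(\hat A')\ge D^*_{0,m}+\eps Z,\qquad Z=\frac1{|\X|}\sum_{\text{pairs}}\tau_z\bigl(d(z)-d(z')\bigr).
\]
Flipping one sign changes $\tilde P_\tau$ by at most $8kp\eps^2/|\X|$ in Kullback--Leibler divergence. By Pinsker's inequality and convexity of the total variation distance,
\[
\E\bigl|\E[\tau_z\mid\text{sample}]\bigr|\le2\eps\sqrt{Nkp/|\X|}.
\]
The likelihood factorizes over the pairs, so the signs are independent given the sample. Bounding the conditional variance and the conditional mean of $Z$ separately, we get
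\[
\E|Z|\le4/\sqrt{|\X|}+4\eps\sqrt{Nkp/|\X|}.
\]
Choose $\eps=c\min\{1,\sqrt{\log k/(Np)}\}$ with $c$ small. Since $|\X|\simeq k\log k$, we have $\E|Z|\le c_0/20$ for large $k$. Thus $|Z|\le c_0/2$ with probability at least $9/10$.

By Lemma~\ref{lem:family}(b) and \eqref{eq:reduce}, the excess distortion of $\hat A$ is at least $kp\,c_0\eps/2$ with probability at least $4/5$. The same therefore holds for some fixed $\tau$. Multiplying all points by $\sigma/(2L\sqrt{kp})$ gives the theorem.
\end{proof}

\section{Discussion}\label{sec:disc}

For $N\gtrsim\log k$, Theorems~\ref{thm:upper} and~\ref{thm:lower} match for every $\delta\in[1/k,1/2]$. For smaller $\delta$ we keep the confidence term of Theorem~\ref{thm:kkz}, but we do not prove that it is optimal when $k$ grows.

Our lower bound needs dimension of order $k\log k$. The sharp dependence on $k$ in a fixed dimension remains open. In $\mathbb R^d$, \citet{kkz} also give a bound involving the top eigenvalue of the covariance matrix, which is not comparable with \eqref{eq:main}.

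Finally, we have not tried to optimize the constants, and those in the lower bound are extreme. We make no claim that the estimator can be computed efficiently.

\begin{thebibliography}{99}\small
\bibitem[Alon et al.(2003)]{abkv} N. Alon, B. Bollob\'as, J. H. Kim and V. H. Vu. Economical covers with geometric applications. \emph{Proc. London Math. Soc.} 86, 2003.
\bibitem[Appert and Catoni(2021)]{ac} G. Appert and O. Catoni. New bounds for $k$-means and information $k$-means. arXiv:2101.05728, 2021.
\bibitem[Ashikhmin et al.(2001)]{abv} A. Ashikhmin, A. Barg and S. Vl\u adu\c t. Linear codes with exponentially many light vectors. \emph{J. Combin. Theory Ser. A} 96, 2001.
\bibitem[Bartlett et al.(1998)]{bll} P. Bartlett, T. Linder and G. Lugosi. The minimax distortion redundancy in empirical quantizer design. \emph{IEEE Trans. Inform. Theory} 44, 1998.
\bibitem[Biau et al.(2008)]{bdl} G. Biau, L. Devroye and G. Lugosi. On the performance of clustering in Hilbert spaces. \emph{IEEE Trans. Inform. Theory} 54, 2008.
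\bibitem[Blanchard et al.(2025)]{bjz} M. Blanchard, A. Q. Jaffe and N. Zhivotovskiy. Consistency and inconsistency in $k$-means clustering. arXiv:2507.06226, 2025.
\bibitem[Bucarelli et al.(2023)]{blst} M. S. Bucarelli, M. F. Larsen, C. Schwiegelshohn and M. B. Toftrup. On generalization bounds for projective clustering. \emph{NeurIPS}, 2023.
\bibitem[Cohen-Addad et al.(2025)]{cls} V. Cohen-Addad, S. Lattanzi and C. Schwiegelshohn. Almost optimal PAC learning for $k$-means. \emph{ICALP}, 2025.
\bibitem[DeVore and Temlyakov(1996)]{dt} R. DeVore and V. Temlyakov. Some remarks on greedy algorithms. \emph{Adv. Comput. Math.} 5, 1996.
\bibitem[Dumer et al.(2003)]{dms} I. Dumer, D. Micciancio and M. Sudan. Hardness of approximating the minimum distance of a linear code. \emph{IEEE Trans. Inform. Theory} 49, 2003.
\bibitem[Fefferman et al.(2016)]{fmn} C. Fefferman, S. Mitter and H. Narayanan. Testing the manifold hypothesis. \emph{J. Amer. Math. Soc.} 29, 2016.
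\bibitem[Garcia and Stichtenoth(1996)]{gs} A. Garcia and H. Stichtenoth. On the asymptotic behaviour of some towers of function fields over finite fields. \emph{J. Number Theory} 61, 1996.
\bibitem[Gavinsky et al.(2015)]{glss} D. Gavinsky, S. Lovett, M. Saks and S. Srinivasan. A tail bound for read-$k$ families of functions. \emph{Random Structures Algorithms} 47, 2015.
\bibitem[Goh and Hatami(2026)]{gh} M. K. Goh and H. Hatami. Communication complexity of point-line incidences over the reals. arXiv:2606.25192, 2026.
\bibitem[Hsu and Sabato(2016)]{hs} D. Hsu and S. Sabato. Loss minimization and parameter estimation with heavy tails. \emph{J. Mach. Learn. Res.} 17, 2016.
\bibitem[Klochkov et al.(2021)]{kkz} Y. Klochkov, A. Kroshnin and N. Zhivotovskiy. Robust $k$-means clustering for distributions with two moments. \emph{Ann. Statist.} 49, 2021. arXiv:2002.02339.
\bibitem[Lugosi and Mendelson(2021)]{lm} G. Lugosi and S. Mendelson. Robust multivariate mean estimation: the optimality of trimmed mean. \emph{Ann. Statist.} 49, 2021.
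\bibitem[Pollard(1981)]{pollard} D. Pollard. Strong consistency of $k$-means clustering. \emph{Ann. Statist.} 9, 1981.
\bibitem[R\"odl(1985)]{rodl} V. R\"odl. On a packing and covering problem. \emph{European J. Combin.} 6, 1985.
\bibitem[Stichtenoth(2009)]{st} H. Stichtenoth. \emph{Algebraic Function Fields and Codes}. 2nd edition, Springer, 2009.
\end{thebibliography}

\section*{Appendix}

\subsection*{Proof of Lemma~\ref{lem:sparse}}

(a) Draw $y$ from the probability measure proportional to $\omega^2\nu$, and put $z=y/\omega(y)\in B_1$. Let $\D$ consist of $n$ independent copies $z_i$ of $z$. By symmetrization and two applications of the contraction principle,
\[
\E\sup_{\norm\xi\le1,\ 0\le t\le1}\left[\E(|\ip\xi z|-t)_+-\frac1n\sum_i(|\ip\xi{z_i}|-t)_+\right]\le\frac4{\sqrt n}.
\]
Fix a realization for which the supremum is at most $4/\sqrt n$. For $t=|\xi|_\D$ the empirical term vanishes. So for $\norm\xi=1$,
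\[
\norm{\zeta_\xi}_\nu^2\le16\,\E(|\ip\xi z|-|\xi|_\D)_+^2\le16\,\E(|\ip\xi z|-|\xi|_\D)_+\le64/\sqrt n .
\]
The general case follows by homogeneity.

(b) Start with $\xi_0=w$. At step $i$, select an element of $\D$ that attains $\gamma_i=|\xi_i|_\D$. Let $\xi_{i+1}$ be the residual of $w$ after projection onto the span of the selected elements. Then
\[
\norm{\xi_{i+1}}^2\le\norm{\xi_i}^2-\gamma_i^2,\qquad\norm{\xi_i}^2=\ip{\xi_i}w\le\rho\gamma_i+\eta\norm{\xi_i}.
\]
Suppose that $\gamma_i>\rho/m+2\eta$ for all $i\le4m$. Then $\norm{\xi_i}>2\eta$, and so $\norm{\xi_i}^2\le2\rho\gamma_i$. It follows that $\norm{\xi_{i+1}}^{-2}\ge\norm{\xi_i}^{-2}+1/(4\rho^2)$, and hence $\norm{\xi_{2m}}^2\le2\rho^2/m$. Each of the next $2m$ steps lowers the squared norm by more than $\rho^2/m^2$, which is impossible. \qed

\subsection*{Proof of Lemma~\ref{lem:lines}}

Three earlier ideas are related to this construction. \citet{abv} found exponentially many minimum-weight words in algebraic geometry codes. Cosets of a code with many light words are the locally dense codes of \citet{dms}. Point-line incidences over global fields of large degree were used in communication complexity by \citet{gh}. The additional point here is that the lines are exactly optimal among all subsets.

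For a function field over $\mathbb F_q$, let $\mathcal L(G)$ denote the Riemann--Roch space of a divisor $G$. We use the following facts \citep{st}.
\begin{itemize}
\item If $q=q_0^2$, then for every $i\ge1$ there is a function field $\mathsf F$ over $\mathbb F_q$ of genus at most $g=q_0^i$ with at least $(q_0-1)g$ rational places \citep{gs}.
\item The Weil bounds imply that $\mathsf F$ has at most $(q_0+1)^{2g}$ divisor classes of each degree, and at least $(q^e-(2+7g)q^{e/2})/e$ places of degree $e$.
\item If $\deg G\ge0$, then $\dim\mathcal L(G)\le\deg G+1$. The zeros of a nonzero element of $\mathcal L(G)$ outside the support of $G$ have total degree at most $\deg G$.
\item For a rational place $P_\infty$, the space $\mathcal L(2gP_\infty)$ has dimension at least $g+1$ and contains an element with a pole of order exactly $2g$.
\end{itemize}

\textbf{Step 1: parameters.} Let $q_0$ be a power of two, and put
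\[
n=q_0g/2,\qquad w=2^{-20}n,\qquad w'=w+300g,\qquad e=\lceil18w/\log_2q\rceil .
\]
Fix $q_0$ so large that $g\log_2q\le10^{-4}w$; this condition does not involve $i$. Then $302g<e\le n$. From now on $i$ is sufficiently large. Let $s$ be the largest power of $q$ with $8s\le w$. As $i$ varies, $s$ runs through all large powers of $q$.

Fix distinct rational places $P_1,\dots,P_n,P_\infty$. For $f$ regular at $P_1,\dots,P_n$, its \emph{support} is $\{j:f(P_j)\ne0\}$, and $\wt(f)$ is the size of the support.

There are $\binom nw\ge2^{20w}$ divisors that are sums of $n-w$ distinct places among $P_1,\dots,P_n$. At least $2^{19.9w}$ of them lie in one class. By weak approximation, this class contains a divisor $G$ whose support avoids $P_1,\dots,P_n$ and all places of degree $e$. We obtain a set $\mathcal V\subset\mathcal L(G)$ of at least $2^{19.9w}$ functions of weight exactly $w$, none of which vanishes at a place of degree $e$.

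Let $U\subset\mathcal L(2gP_\infty)$ be an $\mathbb F_q$-subspace of size $s$ that contains $1$ and an element $x_0$ with pole order $2g$. Put $H=\mathcal L(G+2gP_\infty)$. Every nonzero $f\in H$ has $\wt(f)\ge w-2g>0$. In particular, $|H|\le q^n$.

Call $(f,f')\in H^2$ a \emph{triangle} if $f$, $f'$ and $f-f'$ all have weight at most $w'$. The supports of $f$ and $f'$ then have symmetric difference of size at most $w'$, so their union has size at most $3w'/2$. The number of possible pairs of supports is therefore at most
\[
\binom n{3w'/2}4^{3w'/2}\le2^{34.5w'} .
\]
At most $q^{302g+1}$ elements of $H$ are supported in a given set of size at most $w'$. Hence there are at most $2^{35w}$ triangles. This is much less than the number of all pairs of light words, and we exploit the difference next.

\textbf{Step 2: a random congruence.} Choose uniformly a place $Q$ of degree $e$, and then an element $\lambda$ of its residue field. There are at least $q^e/(2e)$ such places. So a fixed nonzero element of $\mathcal L(G+4gP_\infty)$ vanishes at $Q$ with probability at most $2n^2q^{-e}$. Also, evaluation at $Q$ is injective on $U$, because $e>2g$.

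Let $\Delta$ be the size of $\mathcal V_\lambda=\{v\in\mathcal V:v(Q)=\lambda\}$. Then
\[
\E\Delta=|\mathcal V|q^{-e}\ge2^{w+1},\qquad\E\Delta^2\le\E\Delta+2n^2|\mathcal V|^2q^{-2e}\le3n^2(\E\Delta)^2 .
\]
By the Paley--Zygmund inequality, $\Delta\ge2^w\ge2^{8s}$ with probability at least $1/(12n^2)$.

Now fix a triangle $(f,f')$ and $x,x'\in U$ with $fx'\ne f'x$. The relations $f(Q)=\lambda x(Q)$ and $f'(Q)=\lambda x'(Q)$ force $fx'-f'x$ to vanish at $Q$, and they determine $\lambda$. So they hold with probability at most $2n^2q^{-2e}$. Summing over all choices gives at most $2n^2s^22^{-w}$, which is less than $1/(12n^2)$. Fix $(Q,\lambda)$ for which $\Delta\ge2^{8s}$ and none of these events occurs. Note that $\lambda\ne0$.

Define the vector space
\[
\Omega=\{f\in H:\ f(Q)=\lambda x(Q)\text{ for some }x\in U\}.
\]
The element $x=x(f)$ is unique and depends linearly on $f$. We have $|\Omega|\le q^n\le e^{Cs}$, and
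\begin{align}
&f\,x(f')=f'\,x(f)&&\text{for every triangle }(f,f')\in\Omega^2,\label{eq:tri}\\
&\wt(f)\ge w-2g+e>w'&&\text{for every nonzero }f\in\Omega\text{ with }x(f)=0.\label{eq:vert}
\end{align}
The lines are the cosets of the subspaces $Uv\subset\Omega$, for $v\in\mathcal V_\lambda$. If $yv=y'v'$ with $y,y'\in U$ and $v\ne v'$, then evaluation at $Q$ gives $y=y'$, and so $y=0$. These subspaces thus intersect trivially, which proves (a).

\textbf{Step 3: the value of a line.} Take orthonormal vectors $e_{j,\alpha}$, for $j\le n$ and $\alpha\in\mathbb F_q$, and put
\[
\phi(f)=n^{-1/2}\sum_je_{j,f(P_j)},\qquad t=w+10g,\qquad\theta=1-t/n .
\]
Then $\ip{\phi(f)}{\phi(f')}=1-\wt(f-f')/n$, and
\[
\Phi(S):=\frac1{|S|}\sum_{f,f'\in S}\bigl(t-\wt(f-f')\bigr)=t+n\val(S).
\]
Since $1\in U$, evaluation at $P_j$ takes each value exactly $s/q$ times on $U$. So every line has
\[
\Phi=\Phi_0:=s(t-w)+sw/q\ge10gs .
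\]
Its value $\gamma$ satisfies $9gs/n\le\gamma\le s$ for large $s$, and $g/n$ is an absolute constant.

\textbf{Step 4: no set is better.} Let $S$ maximize $\Phi$. For $f\ne f'$ we have $t-\wt(f-f')\le12g$. Hence $10gs\le\Phi(S)\le t+12g|S|$, which gives $|S|\ge0.8s$ for large $s$. For each $f\in S$, the inequality $\Phi(S\setminus\{f\})\le\Phi(S)$ rearranges to
\[
2\sum_{f'\in S\setminus\{f\}}\bigl(t-\wt(f-f')\bigr)\ge\Phi(S)-t\ge0 .
\]
Call $f$ and $f'$ \emph{near} if $\wt(f-f')\le w'$. Each term above is at most $12g$, and it is below $-290g$ if $f'$ is not near $f$. So each $f\in S$ is near all but at most $|S|/20$ elements of $S$.

Represent $f$ by the point $(x(f),f)$ of the plane $\mathsf F^2$. Two distinct near elements span an affine $\mathsf F$-line, which is not vertical by \eqref{eq:vert}. By \eqref{eq:tri}, applied to differences, this line contains every element that is near both. It therefore contains at least $0.9|S|$ elements of $S$. Any two such lines share two points, so they coincide. Every element of $S$ belongs to a near pair, and thus
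\[
S=\{f_0+yv:y\in I\}\qquad\text{for some }f_0,v\in\mathsf F,\ v\ne0,\text{ and }I\subset U,\ |I|\ge0.8s .
\]
Since $|I|>s/2$, we have $I-I=U$, and so $Uv\subset H$. From $v\in H$ and $x_0v\in H$ we get $v\in\mathcal L(G)$. Therefore $\wt(v)\ge w$.

At each place in the support of $v$, at least $|I|(|I|-s/q)$ ordered pairs of elements of $S$ take different values. Consequently,
\[
\Phi(S)\le|I|t-w(|I|-s/q)=|I|(t-w)+sw/q\le\Phi_0 .
\]
This proves (b). \qed

\subsection*{Proof of Lemma~\ref{lem:pack}}

We use the nibble method of \citet{rodl}; see \citet{abkv} for hypergraphs with edges of growing size. We also need the following inequality of \citet{glss}. Suppose that $M$ indicators are functions of independent variables, and that each variable affects at most $s$ of them. Then their sum deviates from its mean by $a$ or more with probability at most $2\exp(-2a^2/(sM))$.

Call $W\subset\Omega$ \emph{$(d,\eps)$-regular} if each of its points lies on between $de^{-\eps}$ and $de^\eps$ lines contained in $W$. Let $W_0$ be the set of kept points. Given that a point is kept, its degree is binomial with mean $d_0=2^{1-s}\Delta\ge2^{7s}$, because the lines through it are otherwise disjoint. By Chernoff's bound, with probability at least $1-\exp(-2^s)$ the set $W_0$ is $(d_0,2^{-2s})$-regular and $|W_0|\ge|\Omega|/3$.

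\textbf{One round.} Let $W$ be nonempty and $(d,\eps)$-regular, with $d\ge2^{6s}$ and $2^{-2s}\le\eps\le2^{-s}$. Mark each line contained in $W$ independently with probability $\pi=1-e^{-1/(4sd)}$. Let $W'$ be the set of points of $W$ that lie on no marked line.

Condition on $f\in W'$, and take a line $\Lambda\subset W$ through $f$. It is contained in $W'$ exactly when no other line meeting $\Lambda\setminus\{f\}$ is marked. The number of these lines is between $(s-1)(de^{-\eps}-1)$ and $(s-1)(de^\eps-1)$, and none of them contains $f$. So the expected degree of $f$ in $W'$ is within a factor $e^{3\eps/2}$ of
\[
d'=de^{-(s-1)/(4s)}\ge3d/4 .
\]
A line not containing $f$ meets at most $s$ lines through $f$. By the quoted inequality with $a=\eps d/10$, the set $W'$ is $(d',2\eps)$-regular except with probability
\[
2|\Omega|\exp\bigl(-\eps^2d/(100s)\bigr)\le1/(150s^2).
\]

Let $J$ be the number of marked lines. Let $I$ be the number of marked lines that meet no other marked line. Then
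\[
\E J\ge\frac{\pi|W|de^{-\eps}}s\ge\frac{|W|}{5s^2},\qquad\E I\ge(1-sde^\eps\pi)\E J\ge0.7\,\E J .
\]
Hence $\E(I-J/2)\ge|W|/(25s^2)$, while $I-J/2\le|W|$ always. So there is an outcome in which $W'$ is $(d',2\eps)$-regular and $I-J/2\ge|W|/(30s^2)$. In this outcome $|W\setminus W'|\ge sI\ge|W|/(30s)$, and the $I$ isolated lines cover at least half of $W\setminus W'$.

\textbf{Iteration.} Starting from $W_0$, perform $s$ rounds, or stop earlier if no point is left. The assumptions on $d$ and $\eps$ remain valid throughout. The isolated lines from all rounds are disjoint, and they cover at least
\[
\tfrac12(1-e^{-1/30})|W_0|\ge|\Omega|/200
\]
points. \qed

\end{document}
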